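\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal bubbling estimates]{Optimal bubbling estimates for hypersurfaces with almost constant higher order mean curvature}
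\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed, connected, embedded hypersurface of $\RR^{n+1}$ whose $k$-th mean curvature, $2\le k\le n-1$, differs from $1$ by at most $\sigma$ is close to a union of unit spheres. The Hausdorff distance is at most of order $\sigma^{1/(n-k)}$ if $2k<n$, $\sigma^{2/n}\log(1/\sigma)$ if $2k=n$, and $\sigma^{2/n}$ if $2k>n$. The three rates are optimal, and the constants depend only on $n$, $k$ and the diameter.
\par
For $k$-convex sets, the same rates hold with the deviation measured in the scale-invariant norm $L^{n/k}$, while volume, area and Gauss map are controlled linearly by the $L^1$ deviation.
\end{abstract}

\keywords{Higher order mean curvatures, Soap Bubble Theorem, bubbling, stability, monotonicity formula, Riesz potentials}
\subjclass[2020]{Primary 53A10, 35B35; Secondary 53C24, 35J60}

\maketitle
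\raggedbottom

\section{Introduction}

Let $\Om\subset\RR^N$, $N\ge4$, be a bounded open set with boundary $\Ga$ of class $C^2$ and diameter at most $D$, and put $n=N-1$. We write $H_j$ for the $j$-th elementary symmetric function of the principal curvatures of $\Ga$, normalized so that $H_j=1$ on a unit sphere. We fix an integer $k$ with $2\le k\le n-1$ and call $\Om$ \emph{$k$-convex} if $H_1,\dots,H_k\ge0$ on $\Ga$.

In Theorem \ref{thm:main} and Corollary \ref{cor:main} we prove the following. If $\Om$ is $k$-convex, $n/k\le q\le\infty$, and $\|H_k-1\|_{L^q(\Ga)}\le\sigma$ with $\sigma$ small, then there are disjoint balls $B_1(z_1),\dots,B_1(z_m)$ such that
\begin{equation}\label{intro-main}
\dist_{\mathcal H}\Bigl(\Ga,\ \bigcup_{i=1}^m\pa B_1(z_i)\Bigr)\le C\,\Psi(\sigma).
\end{equation}
Here $\dist_{\mathcal H}$ is the Hausdorff distance and
\begin{equation}\label{Psi}
\Psi(\sigma)=\begin{cases}
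\sigma^{1/(n-k)} &\mbox{ if }\ 2k<n,\\
\sigma^{2/n}\log(1/\sigma) &\mbox{ if }\ 2k=n,\\
\sigma^{2/n} &\mbox{ if }\ 2k>n.
\end{cases}
\end{equation}
The constant $C$ depends only on $N$, $k$ and $D$. If $q=\infty$ and $\Ga$ is connected, $k$-convexity is automatic. For instance, for hypersurfaces of almost constant scalar curvature ($k=2$) the rate is $\sigma^{2/3}$ in $\RR^4$, $\sigma^{1/2}\log(1/\sigma)$ in $\RR^5$, and $\sigma^{1/(N-3)}$ for $N\ge6$.

Both the profile and the range of $q$ are optimal. Theorem \ref{thm:example} shows that $\Psi$ cannot be improved for any $N$, $k$ and $q$, and no estimate like \eqref{intro-main} holds if $q<n/k$. For $q=1$ one can still control the volume, the area and the Gauss map, and in Theorem \ref{thm:linear} we do so with the optimal linear rate.

The rigidity statement behind these bounds is the higher order Soap Bubble Theorem: a closed, connected, embedded hypersurface with constant $H_k$ is a sphere (see Alexandrov \cite{Al}, Ros \cite{Ro}, and Montiel and Ros \cite{MR}). When $H_k$ is only almost constant, $\Ga$ may consist of several almost round pieces joined by thin necks. This is called \emph{bubbling}. It does not occur for $k=n$, since then $\Om$ is convex.

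For $k=1$, sharp estimates are known under assumptions that rule out bubbling; see, e.g., \cite{CV,KM,FZ}. Estimates that allow it were obtained by Ciraolo and Maggi \cite{CM} for uniform deviations, by Julin and Niinikoski \cite{JN} for $L^n$ deviations, and by Poggesi \cite{Po} for $L^1$-type deviations. The problem of finding sharp rates in the presence of bubbling is raised in \cite{KM,Po}, and the recent paper \cite{GP} still lists it as open.

Less is known for $k\ge2$. Closeness to a single sphere was proved by Ciraolo, Roncoroni and Vezzoni \cite{CRV} and by Scheuer \cite{Sc}, with constants depending on touching ball conditions or on curvature bounds. Santilli \cite{Sa} proved a qualitative bubbling theorem for sequences of domains of finite total curvature, with a bound on the mean curvature outside a set of vanishing area. To our knowledge, the only quantitative bubbling result is that of Gavitone, Masiello, Paoli and Poggesi \cite[Theorem 1.4]{GMPP}, which is deduced from \cite{Po}. It gives the exponent $2/[N(2N+7)]$ for volume and area, and the exponent $1/(4N+14)$ for the distance of the spheres from $\Ga$. It does not bound the distance of $\Ga$ from the spheres. We compare it with our results in Remark \ref{rem:comparison}.

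We now describe the proof. Let $\de$ be the $L^1$ deviation of $H_k$ from $1$. Minkowski's formulas and the Montiel--Ros argument show that $H_1,\dots,H_{k-1}$ also deviate from $1$ by $O(\de)$ in $L^1(\Ga)$. In Section \ref{sec:integral} we localize this information. G{\aa}rding's inequality gives a monotonicity formula for each $H_j$, with exponent $n(k-j)/k$, and by chaining these formulas we obtain
\begin{equation}\label{intro-morrey}
\int_{\Ga\cap B_r(p)}|H_1-1|\,dS\le C\min\bigl\{\de,\ \de^{1/k}\,r^{\,n-n/k}\bigr\}\quad\mbox{ for }\ r\ge\de^{1/(n-k)} .
\end{equation}
The radius $\de^{1/(n-k)}$ is that of the widest possible neck. From this scale on, $\Ga$ also satisfies a lower area bound, and this is the only point where the $L^{n/k}$ norm is needed.

In Section \ref{sec:linear} we locate the spheres by a linear analysis of the distance function from $\Ga$. In Section \ref{sec:SBT} we bound the height of $\Ga$ over them by a Riesz potential of the curvature deviation, truncated at the scale of the necks. We split this potential at the radius $\de^{1/n}$, where the two bounds in \eqref{intro-morrey} agree, and arrive at
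$$
\int_{\de^{1/(n-k)}}^{\de^{1/n}}\de^{1/k}\,r^{1-n/k}\,dr+\int_{\de^{1/n}}^1\de\,r^{1-n}\,dr .
$$
This quantity is comparable to $\Psi(\de)$. The examples in Section \ref{sec:example} produce the same integral.

Several ingredients have precedents. The quantitative use of the Montiel--Ros argument appears in \cite{JN}. Mean value inequalities on hypersurfaces go back to Michael and Simon \cite{MS}, and Alencar and Silva Neto \cite{AS} proved a monotonicity formula for $\int H_1$ when $H_2\ge0$. The threshold $k=n/2$ is familiar from the potential theory of Hessian equations \cite{TW,La}. Splitting a Riesz potential at an optimal radius is Hedberg's device \cite{He}; Magnanini and Poggesi \cite[Section 2]{MP} used it on cones to obtain uniform estimates in the Soap Bubble Theorem.

\section{Integral estimates for $k$-convex hypersurfaces}\label{sec:integral}

In Sections \ref{sec:integral}--\ref{sec:SBT}, $\Om$ is a non-empty $k$-convex set as in the introduction, not necessarily connected, and $\de$ is a positive number such that
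$$
\int_\Ga|H_k-1|\,dS\le\de .
$$
The letters $C$ and $c$ stand for positive constants depending only on $N,k,D$, which may change at each occurrence.

\subsection{Preliminary notation and global bounds}
Let $\nu$ be the exterior unit normal, $A=\na\nu$ the shape operator, and $\ka=(\ka_1,\dots,\ka_n)$ its eigenvalues. We put $H_0=1$. For functions on $\Ga$, $\na$ and $\De$ are the tangential gradient and the Laplace--Beltrami operator.

We use two classical facts about the closed cone $\cK=\{\ka\in\RR^n: H_1,\dots,H_k\ge0\}$. The first is Maclaurin's inequality: $H_j\ge H_k^{j/k}$ on $\cK$ for $j\le k$. The second is due to G{\aa}rding \cite{Ga}: the symmetric $k$-linear form $\cM$ with $\cM(\ka,\dots,\ka)=H_k(\ka)$ is non-negative when all its arguments lie in $\cK$. Moreover, since $k\ge2$,
\begin{equation}\label{A-bound}
|A|^2=n^2H_1^2-n(n-1)H_2\le n^2H_1^2 .
\end{equation}

For $0\le j\le k-1$, the Newton tensor $T_j$ has the same eigenvectors as $A$, with eigenvalues $t_i=\frac{n}{j+1}\,\pa H_{j+1}/\pa\ka_i$. We have $T_0=I$, $\tr T_j=nH_j$ and $\tr(T_jA)=nH_{j+1}$, and $T_j$ is divergence free \cite{Re}. Hence, for $f\in C^1(\Ga)$ and $p\in\RR^N$,
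\begin{equation}\label{minkowski}
\int_\Ga\lan T_j\na f,x-p\ran\,dS+n\int_\Ga f\,\bigl[H_j-H_{j+1}\lan x-p,\nu\ran\bigr]\,dS=0 .
\end{equation}
This identity extends from smooth hypersurfaces to those of class $C^2$ by approximation.

\begin{lem}\label{lem:newton}
For $0\le j\le k-1$ we have $\ 0\le T_j\le\dfrac{k}{k-j}\,H_j\,I$.
\end{lem}

\begin{proof}
Let $\mathbf 1=(1,\dots,1)$, let $\mathbf e_i$ be a coordinate vector, and set $\xi=\mathbf 1-\frac nk\,\mathbf e_i$. These three vectors lie in $\cK$; indeed $H_l(\xi)=1-l/k$. Indicating repeated arguments by exponents, we have
$$
\cM(\ka^j,\mathbf 1^{k-j})=H_j,\qquad \cM(\ka^j,\mathbf e_i,\mathbf 1^{k-j-1})=t_i/n ,
$$
so that $t_i\ge0$. Since $H_k$ is affine in each variable, $\cM$ vanishes when two of its arguments equal $\mathbf e_i$. Therefore $0\le\cM(\ka^j,\xi^{k-j})=H_j-\frac{k-j}{k}\,t_i$.
\end{proof}

Let $d(y)=\dist(y,\RR^N\setminus\Om)$. A \emph{foot} of $y$ is a point of $\Ga$ nearest to $y$. For $x\in\Ga$, let $\tau(x)\in(0,D]$ be the largest $t$ with $d(x-t\nu)=t$, and define
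$$
J(x,t)=\prod_{i=1}^n(1-t\ka_i)\ \mbox{ for } 0\le t<\tau(x),\qquad J(x,t)=0\ \mbox{ for } t\ge\tau(x).
$$
The factors are positive for $t<\tau(x)$. As in \cite{MR}, the area formula and the inequality between arithmetic and geometric means give
\begin{equation}\label{normal}
\int_\Om f\,dy=\int_\Ga\int_0^\infty f(x-t\nu)\,J\,dt\,dS,\qquad 0\le J\le(1-tH_1)_+^n\le1 .
\end{equation}
For the unit ball, $J$ equals $J_0(t)=(1-t)_+^n$.

\begin{lem}\label{lem:global}
It holds that
$$
\sum_{j=1}^k\int_\Ga|H_j-1|\,dS+\bigl||\Ga|-N|\Om|\bigr|+\int_\Ga\int_0^\infty|J-J_0|\,dt\,dS\le C\de .
$$
\end{lem}

\begin{proof}
By Maclaurin's inequality, $\int_\Ga(1-H_j)_+\,dS\le\de$ for $j\le k$. Since $J$ vanishes for $t\ge D$ and $J\le J_0+nD(1-H_1)_+$, we get
\begin{equation}\label{J-plus}
\int_\Ga\int_0^\infty(J-J_0)_+\,dt\,dS\le nD^2\de,\qquad \int_\Ga\int_0^\infty(J-J_0)\,dt\,dS=|\Om|-\frac{|\Ga|}N .
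\end{equation}
In particular $N|\Om|\le|\Ga|+C\de$. Next, \eqref{minkowski} with $f=1$ and $p\in\Ga$ yields
\begin{equation}\label{mink-est}
\Bigl|\int_\Ga H_j\,dS-N|\Om|\Bigr|\le D\int_\Ga|H_{j+1}-1|\,dS,\qquad 0\le j\le k-1 .
\end{equation}
Thus, for $1\le j\le k-1$,
$$
\int_\Ga|H_j-1|\,dS\le\int_\Ga H_j\,dS-|\Ga|+2\de\le C\de+D\int_\Ga|H_{j+1}-1|\,dS ,
$$
and the first summand is bounded by downward induction on $j$. The second is then bounded by \eqref{mink-est} with $j=0$, and the third by \eqref{J-plus}.
\end{proof}

From now on $\de\le\de_0$, where $\de_0\in(0,1/e)$ depends only on $N,k,D$ and will be reduced finitely many times. In particular, $|\Ga|\le C$.

\subsection{Estimates on balls}
Fix a smooth non-increasing function $\phi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Given $p\in\RR^N$, we put $\phi_r(x)=\phi(|x-p|/r)$. We also set $n_j=n(k-j)/k$.

\begin{lem}[Monotonicity]\label{lem:monotone}
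For $0\le j\le k-1$, $r>0$ and any non-negative $f\in C^1(\Ga)$,
\begin{multline*}
\frac{d}{dr}\Bigl(r^{-n_j}\int_\Ga f\phi_rH_j\,dS\Bigr)\ge\\
\frac{n_j}{n}\,r^{-n_j-1}\int_\Ga\phi_r\lan T_j\na f,x-p\ran\,dS-n_j\,r^{-n_j}\int_\Ga f\phi_rH_{j+1}\,dS .
\end{multline*}
\end{lem}

\begin{proof}
Since $\phi'\le0$, Lemma \ref{lem:newton} gives $\lan T_j\na\phi_r,x-p\ran\ge-\frac{n}{n_j}H_j\,r\,\pa_r\phi_r$. We insert $f\phi_r$ in \eqref{minkowski}, and use that $H_{j+1}\ge0$ and $|x-p|\le r$ on the support of $\phi_r$. With $F(r)=\int_\Ga f\phi_rH_j\,dS$, we find
$$
\frac n{n_j}\,rF'-nF\ge\int_\Ga\phi_r\lan T_j\na f,x-p\ran\,dS-n\,r\int_\Ga f\phi_rH_{j+1}\,dS,
$$
which is the claim.
\end{proof}

The following two radii and decay factor will be used throughout:
$$
\ve=\de^{1/(n-k)},\qquad r_0=\de^{1/n},\qquad \vt(r)=(\ve/r)^{n/k-1}=\de^{1/k}\,r^{1-n/k}.
$$
Note that $\ve/r_0\to0$ as $\de\to0$, and that $\de\le\ve\le\Psi(\de)$ and $\de^{2/n}\le\Psi(\de)$.

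\begin{cor}\label{cor:morrey}
For $p\in\RR^N$, $\ve\le r\le r_0/2$ and $0\le j\le k$,
$$
\int_{\Ga\cap B_r(p)}H_j\,dS\le C\,r^{n-j}\,\vt(r)^j=C\,\de^{j/k}\,r^{n_j}.
$$
\end{cor}

\begin{proof}
Let $F_j(r)=\int_\Ga\phi_rH_j\,dS$. By Lemma \ref{lem:global}, $F_j\le F_0+C\de$. Hence Lemma \ref{lem:monotone} with $j=0$ and $f=1$ gives $(e^{nr}r^{-n}F_0)'\ge-C\de\,r^{-n}$ for $r\le1$. Integrating over $(r_0,1)$, we obtain $F_0(r_0)\le Cr_0^n=C\de$. So $F_j(r_0)\le C\de$ for all $j\le k$.

We claim that $F_j(r)\le C\de^{j/k}r^{n_j}$ for $\ve\le r\le r_0$. For $j=k$ this holds because $n_k=0$ and $F_k$ is non-decreasing. If it holds for $j+1$, then Lemma \ref{lem:monotone} with $f=1$ gives
$$
r^{-n_j}F_j(r)\le C\de\,r_0^{-n_j}+C\de^{(j+1)/k}\int_r^{r_0}s^{-n/k}\,ds\le C\de^{j/k}\,[1+\vt(r)],
$$
because $n>k$. Since $\vt(r)\le1$, the claim follows. The integral in the statement is at most $F_j(2r)$.
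\end{proof}

The estimates obtained so far do not prevent $\Om$ from having long thin tentacles. These are excluded by the next lemma.

\begin{lem}[Lower area bound]\label{lem:density}
There are positive constants $\sigma_0$, $\alpha_0$ and $K_0\ge1$, depending only on $N,k,D$, such that, if $\|H_k-1\|_{L^{n/k}(\Ga)}\le\sigma_0$, then
$$
|\Ga\cap B_r(p)|\ge\alpha_0\,r^n\quad\mbox{ for }\ p\in\Ga\ \mbox{ and }\ K_0\,\ve\le r\le r_0/2 .
$$
\end{lem}

\begin{proof}
Every $y\in B_{r/2}(p)\setminus\Ga$ has a foot $x\in B_r(p)$, at a distance $t<r$. If $y\in\Om$, then $y=x-t\nu$, and the Jacobian of this parametrization is at most $1$.

If $y\notin\Om$, then $y=x+t\nu$, the numbers $\lambda_i=1+t\ka_i$ are non-negative, and the Jacobian is $H_n(\lambda)$. We have $H_l(\lambda)=\sum_{j\le l}\binom lj t^jH_j$, where $H_j=H_j(\ka)\ge0$ for $j\le k$. Thus $H_{k-1}(\lambda)\ge1$ and
$$
H_k(\lambda)\le t^kH_k+k\,H_{k-1}(\lambda).
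$$
If $t^kH_k\le H_{k-1}(\lambda)$, Newton's inequalities give
$$
H_n(\lambda)\le H_{k-1}(\lambda)\left[\frac{H_k(\lambda)}{H_{k-1}(\lambda)}\right]^{n-k+1}\le(k+1)^{n-k+1}H_{k-1}(\lambda).
$$
Otherwise, $H_n(\lambda)\le H_k(\lambda)^{n/k}\le[(k+1)\,t^kH_k]^{n/k}$. In all cases the area formula therefore gives
$$
|B_{r/2}|\le C\,r\int_{\Ga\cap B_r(p)}\Bigl(\sum_{j=0}^{k-1}r^jH_j+r^nH_k^{n/k}\Bigr)dS .
$$
We divide by $r^{n+1}$, use Corollary \ref{cor:morrey} for $1\le j\le k-1$, and note that $H_k^{n/k}\le C+C|H_k-1|^{n/k}$. We obtain
$$
c\le r^{-n}\,|\Ga\cap B_r(p)|+\vt(r)+\sigma_0^{n/k}.
$$
It remains to take $K_0$ large and $\sigma_0$ small.
\end{proof}

\section{Linear estimates in measure}\label{sec:linear}

In this section we find the centers of the balls. We set
$$
\zeta(x)=x-\nu(x)\ \mbox{ on } \Ga,\qquad U=\tfrac12\,(1-d)^2,\qquad Q^z(y)=\tfrac12\,|y-z|^2 .
$$
If $\Om=B_1(z)$, then $\zeta=z$ and $U=Q^z$ in $\Om$. In general, for almost every $y=x-t\nu\in\Om$ with foot $x$,
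\begin{equation}\label{gradU}
\na U(y)=(1-t)\,\nu(x)=y-\zeta(x),\qquad |\na U|^2=2U .
\end{equation}
The symbol $o(1)$ will denote any quantity that tends to $0$ with $\de$, uniformly for fixed $N,k,D$.

\begin{lem}\label{lem:measure}
The distribution $\mu=\De U-N$ is a measure in $\Om$, and $|\mu|(\Om)\le C\de$.
\end{lem}

\begin{proof}
By \eqref{normal} and \eqref{gradU}, for $\varphi\in C_c^\infty(\Om)$ we have
$$
\lan\mu,\varphi\ran=\int_\Ga\int_0^\infty\varphi(x-t\nu)\,d\beta_x(t)\,dS,
$$
where $\beta_x$ is the measure on $(0,\infty)$ given by
$$
\beta_x=-\pa_t[(1-t)J]-NJ=-(1-t)\,\pa_tJ-nJ .
$$
Its total mass is $1-N\int_0^\infty J\,dt$, and the integral of this over $\Ga$ is $|\Ga|-N|\Om|$. By Lemma \ref{lem:global}, it suffices to show that the negative part of $\beta_x$ has mass at most $C(1-H_1)_+$.

The function $J(x,\cdot)$ can only jump downwards, at $\tau(x)$. For $t<\tau(x)$, Jensen's inequality gives
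$$
-\pa_tJ=J\sum_{i=1}^n\frac{\ka_i}{1-t\ka_i}\ge\frac{nH_1}{1-tH_1}\,J\ge0 .
$$
Hence, on $(0,1]$, we have $\beta_x\ge-n\frac{1-H_1}{1-tH_1}\,J\ge-n(1-H_1)_+$, by \eqref{normal}. Since $J(x,\cdot)$ is non-increasing, $|\beta_x|((1,\infty))\le ND\,J(x,1)\le ND\,(1-H_1)_+$.
\end{proof}

\begin{lem}\label{lem:qualitative}
There are disjoint balls $B_1(\hat z_1),\dots,B_1(\hat z_m)$, with $0\le m\le C$, such that
$$
d=\max_i\,(1-|\cdot-\hat z_i|)_++o(1)\quad\mbox{ uniformly in } \RR^N .
$$
If $m=0$, the maximum is understood to be $0$.
\end{lem}

\begin{proof}
Consider any sequence of sets contained in a fixed ball, with $\de\to0$. Along a subsequence the functions $d$ converge uniformly, and the limit $d_\infty$ is the distance from the complement of the bounded open set $O=\{d_\infty>0\}$. By Lemma \ref{lem:measure}, $U_\infty=\frac12(1-d_\infty)^2$ solves $\De U_\infty=N$ in $O$. So it is smooth there, and $|\na U_\infty|^2=2U_\infty$.

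As in Weinberger's argument \cite{We}, we take the Laplacian of the last identity. We get $|\na^2U_\infty|^2=N=(\De U_\infty)^2/N$, that is, $\na^2U_\infty=I$. Thus on each component of $O$ we have $U_\infty=Q^z$ for some $z$. Since $U_\infty=1/2$ on $\pa O$, that component is $B_1(z)$. The asymptotic formula follows by contradiction. The bound on $m$ holds because the points $\hat z_i$ lie in $\Om$ and their mutual distances are at least $2$.
\end{proof}

\begin{thm}[Linear stability in measure]\label{thm:linear}
There are points $z_i=\hat z_i+o(1)$, $i=1,\dots,m$, with the following property. If $\cU=\bigcup_iB_1(z_i)$ and
$$
\Theta(x)=\min\bigl\{1,\ |\nu(x)-(x-z_1)|,\dots,|\nu(x)-(x-z_m)|\bigr\},
$$
then
\begin{equation}\label{linear}
|\Om\triangle\cU|+\bigl||\Ga|-m\,|\pa B_1|\bigr|+\int_\Ga\Theta\,dS\le C\de .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: choice of the centers.} The ball $B_{7/8}(\hat z_i)$ lies in $\Om$. Let $g$ be the Newtonian potential of the restriction of $\mu$ to this ball, so that $\|g\|_{W^{1,1}(B_1(\hat z_i))}\le C\de$. The function $U-Q^{\hat z_i}-g$ is harmonic in $B_{7/8}(\hat z_i)$ and has $L^1$ norm $o(1)$ there. Hence it is $o(1)$ in $C^2(B_{5/6}(\hat z_i))$, and $U-g$ has a critical point $z_i=\hat z_i+o(1)$. We put
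$$
V=U-Q^{z_i},\qquad h=V-g .
$$
Then $h$ is harmonic in $B_{4/5}(z_i)$ and $\na h(z_i)=0$. By \eqref{gradU}, $\na V(y)=z_i-\zeta(x)$, where $x$ is the foot of $y$.

\emph{Step 2: from $\Ga$ to the interior.} Define the disjoint sets
\begin{equation}\label{sheets}
\Si_i=\{x\in\Ga:\ |\zeta(x)-z_i|<1/10\},
\end{equation}
and let $E_i=\int_{\Si_i}|\zeta-z_i|\,dS$. Suppose that $y\in B_{3/4}(z_i)$ has foot $x$, and let $t=d(y)$. By Lemma \ref{lem:qualitative}, $t=1-|y-z_i|+o(1)\ge1/5$. Since $d(z_i)\le|x-z_i|\le t+|y-z_i|$, we also have $|x-z_i|=1+o(1)$. As $y=(1-t)x+t\,\zeta(x)$ and $|x-\zeta(x)|=1$,
$$
|y-z_i|^2=(1-t)\,|x-z_i|^2+t\,|\zeta(x)-z_i|^2-t(1-t).
$$
It follows that $|\zeta(x)-z_i|=o(1)$, and in particular $x\in\Si_i$. By \eqref{normal}, then,
\begin{equation}\label{V-up}
\|\na V\|_{L^\infty(B_{3/4}(z_i))}=o(1),\qquad\int_{B_{3/4}(z_i)}|\na V|\,dy\le D\,E_i .
\end{equation}
Conversely, $x-t\nu\in B_{1/2}(z_i)$ if $x\in\Si_i$ and $2/3\le t\le1$. Replacing $J$ by $J_0$ with the help of Lemma \ref{lem:global}, we get
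\begin{equation}\label{V-down}
E_i\le C\int_{B_{1/2}(z_i)}|\na V|\,dy+C\de .
\end{equation}

\emph{Step 3: the linear bound.} We may assume that $z_i=0$. The identity $|\na U|^2=2U$ reads $\lan y,\na V\ran-V=-\frac12|\na V|^2$. Hence the harmonic function $v=\lan y,\na h\ran-h$ satisfies
$$
v=g-\lan y,\na g\ran-\tfrac12|\na V|^2 ,
$$
and \eqref{V-up} gives $\|v\|_{L^1(B_{3/4})}\le C\de+o(1)\,E_i$. Since $\na v(y)=\na^2h(y)\,y$ and $\na h(0)=0$, we have $\na v(0)=0$ and $\na h(y)=\int_0^1\na v(sy)\,ds/s$. Therefore
$$
\sup_{B_{1/2}}|\na h|\le\sup_{B_{1/2}}|\na^2v|\le C\,\|v\|_{L^1(B_{3/4})} .
$$
Now \eqref{V-down} yields $E_i\le C\de+o(1)\,E_i$, and so $E_i\le C\de$.

\emph{Step 4: conclusion.} If $\tau(x)>1/2$, then $d(x-\nu/2)=1/2$. So $x-\nu/2$ lies in some $B_{3/4}(z_i)$, and $x\in\Si_i$ by Step 2. Thus, on $\Si_0=\Ga\setminus\bigcup_{i\ge1}\Si_i$, we have $J=0$ for $t\ge1/2$. Lemma \ref{lem:global} gives $|\Si_0|\le C\de$, and the bound for $\int_\Ga\Theta\,dS$ follows.

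For $0\le t\le1$ we have
\begin{equation}\label{radial}
\bigl||x-t\nu-z_i|-(1-t)\bigr|\le|\zeta(x)-z_i| .
\end{equation}
We apply \eqref{normal} to $f(y)=\phi(2|y-z_i|)$. By Step 2, only $\Si_i$ contributes, and \eqref{radial} and Lemma \ref{lem:global} give
$$
|\pa B_1|\int_0^1\phi(2s)\,s^n\,ds=|\Si_i|\int_0^1\phi(2s)\,s^n\,ds+O(\de+E_i).
$$
Hence $|\Ga|=m|\pa B_1|+O(\de)$, and $|\Om|=m|B_1|+O(\de)$ by Lemma \ref{lem:global}.

Finally, \eqref{radial} shows that $x-t\nu\in\cU$ if $x\in\Si_i$ and $|\zeta(x)-z_i|<t\le1$. Thus
$$
|\Om\setminus\cU|\le\sum_iE_i+D\,|\Si_0|+\int_\Ga\int_1^\infty J\,dt\,dS\le C\de .
$$
Since $|\cU|\le m|B_1|\le|\Om|+C\de$, we also have $|\cU\setminus\Om|\le C\de$.
\end{proof}

\section{Application to quantitative symmetry \\ for the higher order Soap Bubble Theorem}\label{sec:SBT}

We keep the points $z_i$ of Theorem \ref{thm:linear} and the sets $\Si_i$ in \eqref{sheets}. Recall that $|z_i-z_j|\ge2-o(1)$ for $i\ne j$.

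\subsection{Pointwise bounds in terms of Riesz potentials}
For $i=1,\dots,m$ we define
$$
w_i=Q^{z_i}-\tfrac12,\qquad\chi_i=\phi(10\,|\zeta-z_i|),\qquad\chi_0=1-\sum_{i=1}^m\chi_i .
$$
The function $w_i$ measures the height over the $i$-th sphere. The functions $\chi_0,\dots,\chi_m$ form a $C^1$ partition of unity on $\Ga$, and $\chi_i=0$ outside $\Si_i$ for $i\ge1$. All error terms will be bounded by
$$
\omega=|H_1-1|+\Theta .
$$
Indeed, $\Theta\ge1/20$ wherever $\chi_0$ or some $\na\chi_i$ is non-zero, and $|\na\zeta|=|I-A|\le C(1+H_1)$ by \eqref{A-bound}. Also, $\De w_i=n-nH_1\lan x-z_i,\nu\ran$ and $x-z_i=\nu+(\zeta-z_i)$. Therefore
\begin{equation}\label{errors}
\chi_0+\sum_{i=0}^m|\na\chi_i|\le C\omega\ \mbox{ on } \Ga,\qquad|w_i|+|\De w_i|\le C\omega\ \mbox{ on } \Si_i,\ \ i\ge1 .
\end{equation}

\begin{lem}\label{lem:potential}
Let $p\in\RR^N$ and $M(r)=\int_{\Ga\cap B_r(p)}\omega\,dS$. For $\ve\le\rho\le1$,
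$$
\int_\rho^1\frac{M(r)}{r^n}\,dr\le C\,\vt(\rho),\qquad\int_\rho^1\frac{M(r)}{r^{n-1}}\,dr\le C\,\Psi(\de).
$$
\end{lem}

\begin{proof}
Lemma \ref{lem:global} and Theorem \ref{thm:linear} give $M(r)\le C\de$. We claim that also $M(r)\le Cr^{n-1}\vt(r)$ for $r\ge\ve$. If $r\le r_0/2$, this follows from Corollary \ref{cor:morrey}, since $\omega\le2+H_1$ and $r\le\vt(r)$. If $r\ge r_0/2$, it holds because $\de\le Cr^{n-1}\vt(r)$. The first inequality is now immediate. For the second, we split the integral at $r_0$ and bound it by
$$
C\,\de^{1/k}\int_\ve^{r_0}r^{1-n/k}\,dr+C\,\de\int_{r_0}^1r^{1-n}\,dr .
$$
The last term is at most $C\de^{2/n}$, as $n\ge3$. Up to a constant, the first is at most $\ve$, $\de^{2/n}\log(r_0/\ve)$ or $\de^{2/n}$, according as $2k<n$, $2k=n$ or $2k>n$.
\end{proof}

\begin{lem}\label{lem:averages}
For $p\in\RR^N$, $\ve\le\rho\le1/2$ and $i=1,\dots,m$, it holds that
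\begin{gather}
\rho^{-n}\int_{\Ga\cap B_\rho(p)}\chi_0\,dS\le C\,\vt(\rho),\label{av-bad}\\
\rho^{-n}\int_{\Ga\cap B_\rho(p)}\chi_i\,|w_i|\,dS\le C\,\Psi(\de)+C\,|w_i(p)|\,\vt(\rho).\label{av-height}
\end{gather}
\end{lem}

\begin{proof}
Let $f\in C^1(\Ga)$ be non-negative. We use Lemma \ref{lem:monotone} with $j=0$ and the bound $H_1\le1+\omega$, multiply by $e^{nr}$, and integrate over $(2\rho,1)$. This gives
\begin{equation}\label{mean-value}
\rho^{-n}\int_{\Ga\cap B_\rho(p)}f\,dS\le C\int_\Ga f\,dS+C\int_\rho^1R(r)\,\frac{dr}{r^n},
\end{equation}
where, with $(\cdot)_-$ denoting the negative part,
$$
R(r)=\frac1r\Bigl(\int_\Ga\phi_r\lan\na f,x-p\ran\,dS\Bigr)_-+\int_{\Ga\cap B_r(p)}f\,\omega\,dS .
$$
For $f=\chi_0$, \eqref{errors} gives $R(r)\le CM(r)$ and $\int_\Ga f\,dS\le C\de\le C\vt(\rho)$. So \eqref{av-bad} follows from Lemma \ref{lem:potential}.

Next we take $f=\chi_i\,g$, with $g=(w_i^2+\de^2)^{1/2}$, and we put $W=|w_i(p)|$. Then $\int_\Ga f\,dS\le C\de$. For $\ve\le r\le1$ we have
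\begin{equation}\label{osc-w}
|w_i-w_i(p)|\le2r\quad\mbox{ on }\ \Si_i\cap B_r(p),
\end{equation}
so that $g\le W+3r$ there. Thus the contributions to $R(r)$ of $f\omega$ and of $g\,\na\chi_i$ are at most $C(W+r)M(r)$.

To handle $\chi_i\na g$, we introduce $\Phi(x)=\int_{|x-p|}^\infty s\,\phi(s/r)\,ds$. This function vanishes outside $B_r(p)$, satisfies $0\le\Phi\le r^2$, and has gradient $-\phi_r\,(x-p)$ in $\RR^N$. Since $g$ is a convex $1$-Lipschitz function of $w_i$, on $\Si_i$ we have $\De g\ge-|\De w_i|$ and $|\na g|\le C$. Integrating by parts and using \eqref{errors}, we find
$$
\int_\Ga\phi_r\,\chi_i\lan\na g,x-p\ran\,dS=\int_\Ga\Phi\,\bigl[\chi_i\,\De g+\lan\na\chi_i,\na g\ran\bigr]\,dS\ge-C\,r^2M(r).
$$
Altogether $R(r)\le C(W+r)M(r)$, and \eqref{av-height} follows from \eqref{mean-value} and Lemma \ref{lem:potential}.
\end{proof}

\begin{cor}\label{cor:pointwise}
For every $\alpha>0$ there are constants $K_\alpha\ge1$ and $C_\alpha$, depending also on $N,k,D$, with this property. If $p\in\RR^N$, $K_\alpha\ve\le\rho\le1/2$, and $\int_{\Ga\cap B_\rho(p)}\chi_i\,dS\ge\alpha\rho^n$ for some $i\ge1$, then
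$$
\bigl||p-z_i|-1\bigr|\le C_\alpha\,[\rho+\Psi(\de)].
$$
\end{cor}

\begin{proof}
Let $W=|w_i(p)|$. By \eqref{osc-w} and \eqref{av-height}, $\alpha\,(W-2\rho)\le C\Psi(\de)+CW\vt(\rho)$. We choose $K_\alpha$ so large that $C\vt(\rho)\le\alpha/2$, and note that $\bigl||p-z_i|-1\bigr|\le2W$.
\end{proof}

\subsection{Quantitative symmetry results}

\begin{thm}[Higher order Soap Bubble Theorem: optimal stability]\label{thm:main}
Let $N\ge4$ and $2\le k\le N-2$. There are positive constants $\de_0,\sigma_0,C$, depending only on $N,k,D$, such that the following holds. Let $\Om\subset\RR^N$ be a $k$-convex open set of class $C^2$ and diameter at most $D$, with $\|H_k-1\|_{L^1(\Ga)}\le\de\le\de_0$. Let $z_1,\dots,z_m$ be the points in Theorem \ref{thm:linear} and let $\Psi$ be given by \eqref{Psi}. Then:
\begin{enumerate}[(i)]
\item $B_{1-C\Psi(\de)}(z_i)\subset\Om$ for every $i$;
\item $\dist(p,\Ga)\le C\Psi(\de)$ for every $p\in\pa B_1(z_i)$, and $|z_i-z_j|\ge2-C\Psi(\de)$ for $i\ne j$;
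\item if moreover $\|H_k-1\|_{L^{n/k}(\Ga)}\le\sigma_0$, then $m\ge1$ and
$$
\dist_{\mathcal H}\Bigl(\Ga,\ \bigcup_{i=1}^m\pa B_1(z_i)\Bigr)\le C\,\Psi(\de).
$$
\end{enumerate}
\end{thm}

\begin{proof}
We shall twice use a consequence of \eqref{normal}. If a closed ball $B$ lies in $\Om$, the set $\cF$ of the feet of its points satisfies
\begin{equation}\label{feet}
|B|\le|\cF|\,\max_Bd .
\end{equation}

(i) Let $p$ be a foot of $z_i$, and put $\nu_0=\nu(p)$ and $r_*=|p-z_i|=1+o(1)$. Let $\rho=K\ve$, with $K$ to be chosen, and set $s=\rho/8$, $\eta=160^{-2}$ and $y_0=p-s\nu_0$. Then $d(y_0)=s$.

Suppose that $|y-y_0|\le\eta s$ and that $x=y+t\,\nu(x)$ is a foot of $y$. Then $|t-s|\le\eta s$ and $|x-p|<\rho$. Since $|x-z_i|\ge r_*$ and $x-z_i=(y-y_0)+(r_*-s)\nu_0+t\nu$, we have
$$
(r_*-\eta s)^2\le|(r_*-s)\nu_0+t\nu|^2\le(r_*+\eta s)^2-(r_*-s)\,t\,|\nu-\nu_0|^2 .
$$
Hence $|\nu-\nu_0|\le4\sqrt\eta=1/40$, and so
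$$
|\zeta(x)-z_i|\le|x-p|+|r_*-1|+|\nu-\nu_0|\le1/20,
$$
that is, $\chi_i(x)=1$. By \eqref{feet}, $\int_{\Ga\cap B_\rho(p)}\chi_i\,dS\ge\alpha\rho^n$, where $\alpha>0$ depends only on $N$. Taking $K=K_\alpha$ in Corollary \ref{cor:pointwise}, we get $|r_*-1|\le C\Psi(\de)$.

(ii) Let $p\in\pa B_1(z_i)$, $\nu_0=p-z_i$ and $\rho=\dist(p,\Ga)$. Assume that $\rho\ge L\,\Psi(\de)$, with $L$ a large constant. By (i), $B_\rho(p)$ meets $\Om$, and so it is contained in $\Om$. Thus $\rho=d(p)=o(1)$, by Lemma \ref{lem:qualitative}.

Let $\cF$ be the set of the feet of the points $y$ with $|y-p|\le\rho/10$. Then $\cF\subset B_{2\rho}(p)$, and $|\cF|\ge c\rho^n$ by \eqref{feet}. For such a foot $x=y+t\,\nu(x)$ we have $t\ge9\rho/10$ and
$$
w_i(x)=\lan\nu_0,y-p\ran+t\,\lan\nu_0,\nu\ran+O(\rho^2).
$$
If $x\in\Si_j$ with $j\ge1$, then $|\nu(x)-(p-z_j)|\le1/10+2\rho$. There are two cases.
\begin{itemize}
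\item If $j=i$, then $\lan\nu_0,\nu\ran\ge4/5$, and hence $w_i(x)\ge\rho/2$.
\item If $j\ne i$, then $|\nu-\nu_0|\ge|z_i-z_j|-1/10-2\rho\ge19/10-o(1)$. Hence $\lan\nu_0,\nu\ran\le-4/5$ and $w_i(x)\le-\rho/2$. This contradicts (i) if $L$ is large.
\end{itemize}
Therefore $1\le\chi_0+2\chi_i|w_i|/\rho$ on $\cF$. Since $w_i(p)=0$ and $\rho\ge L\ve$, Lemma \ref{lem:averages} on $B_{2\rho}(p)$ gives
$$
c\le\rho^{-n}|\cF|\le C\,\vt(\rho)+C\,\frac{\Psi(\de)}\rho\le C\,L^{1-n/k}+\frac CL,
$$
which is false for $L$ large. This proves the first claim.

If $|z_i-z_j|=2-s$ with $s>0$, let $p$ be the point of $\pa B_1(z_i)$ nearest to $z_j$. By (i), $\dist(p,\Ga)\ge s-C\Psi(\de)$, and the second claim follows from the first.

(iii) Let $p\in\Ga$ and $\rho=K\ve$. If $K\ge K_0$ is large, Lemma \ref{lem:density} and \eqref{av-bad} give
$$
\sum_{i=1}^m\int_{\Ga\cap B_\rho(p)}\chi_i\,dS\ge\frac{\alpha_0}2\,\rho^n .
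$$
Thus $m\ge1$. Since $m\le C$, one of the summands is at least $\alpha\rho^n$, where $\alpha>0$ depends only on $N,k,D$. Choosing also $K\ge K_\alpha$, we infer from Corollary \ref{cor:pointwise} that $\dist(p,\pa B_1(z_i))\le C\Psi(\de)$ for this $i$. Together with (ii), this completes the proof.
\end{proof}

\begin{cor}\label{cor:main}
Let $N\ge4$, $2\le k\le N-2$ and $n/k\le q\le\infty$. Let $\Om\subset\RR^N$ be an open set of class $C^2$ and diameter at most $D$. Assume either that $\Om$ is $k$-convex, or that $q=\infty$ and $\Ga$ is connected. If $\|H_k-1\|_{L^q(\Ga)}\le\sigma$ and $\sigma>0$ is smaller than a constant depending only on $N,k,D$, then \eqref{intro-main} holds for some finite family of disjoint unit balls.
\end{cor}

\begin{proof}
A connected $\Ga$ with $H_k>0$ is $k$-convex, because it has a point where all principal curvatures are positive (see \cite{MR}). By H\"older's inequality, the norms of $H_k-1$ in $L^1(\Ga)$ and $L^{n/k}(\Ga)$ are at most $\sigma(1+|\Ga|)$. Lemma \ref{lem:global}, which needs no smallness, gives $|\Ga|\le N|\Om|+C\sigma(1+|\Ga|)$, and hence $|\Ga|\le C$. So Theorem \ref{thm:main} applies with $\de=C\sigma$. By item (ii), the balls become disjoint if we replace each $z_i$ by $z_1+[1+C\Psi(\de)](z_i-z_1)$. This moves the centers by at most $C\Psi(\sigma)$.
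\end{proof}

\begin{rem}[Comparison with previous estimates]\label{rem:comparison}
The bounds in \cite[Theorem 1.4]{GMPP} are stated in terms of a one-sided deviation, which equals $\int_\Ga(1-H_k)_+\,dS$ when $|\Ga|=N|\Om|$. Section \ref{sec:linear} uses only that $H_1\ge0$, $\int_\Ga(1-H_1)_+\,dS\le\de$ and $\bigl||\Ga|-N|\Om|\bigr|\le C\de$. Hence \eqref{linear} holds for that deviation too. It raises the exponent $2/[N(2N+7)]$ to $1$, although our balls may overlap slightly.

Theorem \ref{thm:main} requires the full $L^1$ norm of $H_k-1$. For this norm, item (ii) replaces the profile $\de^{1/(4N+14)}$ by $\Psi(\de)$, and item (iii) has no counterpart in \cite{GMPP}. On the other hand, the constants in \cite{GMPP} are explicit, whereas our threshold $\de_0$ is not, because of Lemma \ref{lem:qualitative}.
\end{rem}

\section{Optimality of the estimates}\label{sec:example}

Our examples are obtained by closing up a piece of a rotational hypersurface with constant $H_k$. Such hypersurfaces are classical (see, e.g., \cite{Pa}). For $k=1$ this amounts to truncating an unduloid, as described in \cite{KM}.

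\begin{thm}\label{thm:example}
Let $N\ge4$ and $2\le k\le N-2$. For every small $a>0$ there is a smooth $k$-convex domain, with connected boundary $\Ga_a$ and diameter at most $5$, such that $|H_k-1|\le Ca$ on $\Ga_a$ and
$$
\dist_{\mathcal H}(\Ga_a,S)\ge c\,\Psi(a)
$$
for every finite union $S$ of unit spheres. The constants depend only on $N$ and $k$.
\end{thm}

\begin{proof}
\emph{Step 1: construction.} Consider a hypersurface of revolution about the $x_N$-axis. Let $s$ be the distance from the axis, and let $u>0$ be the component of $\nu$ pointing away from it. Where the profile is a graph over $s$, its slope has modulus $G(u)=u/\sqrt{1-u^2}$. The principal curvatures are $u/s$, with multiplicity $n-1$, and $u'(s)$. Consequently,
\begin{equation}\label{rot}
H_k=\frac{(s^{n-k}u^k)'}{n\,s^{n-1}} .
\end{equation}
We define $u_\pm$ by
$$
u_-^k=s^k+a\,s^{k-n},\qquad u_+^k=s^k+a\,[1-\phi(2s)]\,s^{k-n}.
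$$
The convex function $u_-^k-1$ has two simple zeros, $s_0=[1+o(1)]\,a^{1/(n-k)}$ and $s_1=1+O(a)$. With $\ell=\int_{s_0}^{s_1}G(u_-)\,ds$, we take as profile the two arcs
$$
x_N=\int_{s_0}^sG(u_-)\quad(s_0\le s\le s_1),\qquad x_N=\ell+\int_s^{s_1}G(u_+)\quad(0\le s\le s_1),
$$
together with their reflections in $\{x_N=0\}$.

Near $s=s_0$ and $s=s_1$, the profile is the graph of a solution $s(x_N)$ of $\ddot s=\frac12(u_-^{-2})'(s)$. Near the axis it is an arc of a unit circle. Hence it generates a smooth, connected, embedded hypersurface $\Ga_a$. By \eqref{rot}, $H_k=1$ on the first arc and $H_k=1+O(a)$ on the second. In particular, the enclosed domain is $k$-convex.

\emph{Step 2: the length of the neck.} Let $z=(0,\dots,0,\ell)$. On the second arc, and on the part of the first where $s\ge1/2$, the curvature of the profile is $u_\pm'=1+O(a)$. Since $\zeta=x-\nu$ equals $z+O(a)$ at $s=s_1$, we have
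\begin{equation}\label{round}
x-\nu(x)=z+O(a)\quad\mbox{ on these portions of } \Ga_a .
\end{equation}
We evaluate this on the first arc at $s=1/2$ and use that $\int_0^{1/2}G(s)\,ds=1-\sqrt3/2$. We get
$$
\ell-1=\int_{s_0}^{1/2}[G(u_-)-G(s)]\,ds+O(s_0^2+a).
$$
By convexity, $u_-^k\le3/4$ on $[2s_0,1/2]$ and $1-u_-^k\ge(s-s_0)/(4s_0)$ on $[s_0,2s_0]$. Hence the last integral tends to $0$ with $a$, and the diameter of $\Ga_a$ is at most $5$.

On the other hand, $G'\ge1$ and $u_-\ge s$. For $s\le a^{1/n}$ we have $s^k\le a\,s^{k-n}$, and so $u_--s\ge(2^{1/k}-1)\,a^{1/k}s^{1-n/k}$. Since $s_0^2+a=o(\Psi(a))$, we conclude that
\begin{equation}\label{ell}
\ell-1\ge c\,a^{1/k}\int_{s_0}^{a^{1/n}}s^{1-n/k}\,ds-C(s_0^2+a)\ge c\,\Psi(a).
\end{equation}

\emph{Step 3: the distance from $S$.} Let $\varrho=\dist_{\mathcal H}(\Ga_a,S)$. We may assume that $\varrho\le\Psi(a)$. Let $\pa B_1(y)$ be one of the spheres in $S$. Since $s\le s_1$ on $\Ga_a$, the center $y$ lies within $o(1)$ of the axis. The equator of the sphere is then close to points of $\Ga_a$ where $s=1+o(1)$. By \eqref{round}, and up to a reflection, $y=z+v$ with $v=o(1)$.

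Choose a unit vector $\xi$ with $|\xi_N|\le1/2$ and $\lan v,\xi\ran\ge|v|/2$. The point of $\Ga_a$ nearest to $y+\xi$ lies in the region where \eqref{round} holds. Thus $|v+\xi|-1\le\varrho+Ca$, which gives $|v|\le2\varrho+Ca$.

Hence every sphere in $S$ has distance at least $\ell-1-2\varrho-Ca$ from the hyperplane $\{x_N=0\}$. This hyperplane meets $\Ga_a$, so $3\varrho\ge\ell-1-Ca$, and the claim follows from \eqref{ell}.
\end{proof}

\begin{rem}
Since $|\Ga_a|\le C$, Theorem \ref{thm:example} shows that the profile in Theorem \ref{thm:main} (iii) and in Corollary \ref{cor:main} is optimal for every $q\in[n/k,\infty]$, as soon as $D\ge5$. The balls $B_{1+a}$ show that the linear rate in \eqref{linear} is optimal.

The condition $q\ge n/k$ is also necessary. Let $\Om$ be the union of a unit ball and of a ball of radius $r$ at distance $1$ from it. Then $\|H_k-1\|_{L^q(\Ga)}\le C\,r^{n/q-k}$, which tends to $0$ with $r$ if $q<n/k$. However, $\Ga$ stays at a fixed positive Hausdorff distance from all unions of unit spheres.
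\end{rem}

\end{document}
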